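# A short proof that Cuntz–Krieger algebras are Exel crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel proved that the Cuntz–Krieger algebra $\mathcal O_A$ is the crossed product of $C(X_A)$ by the one-sided Markov shift and its transfer operator. We give a complete proof in about a page, using only the defining relations, Gelfand duality and the Stone–Weierstrass theorem. As in the original theorem, the matrix may have zero columns and need not satisfy condition (I).

## 1. The theorem

Let $A$ be an $n\times n$ matrix of zeros and ones with no zero row. Put
$$X=\{x=(x_0,x_1,\dots):\ x_m\in\{1,\dots,n\},\ A(x_m,x_{m+1})=1\text{ for all }m\}.$$
Let $\sigma$ be the left shift on $X$, let $D=C(X)$, and let $\alpha(f)=f\circ\sigma$. Write $p_i$ for the indicator function of $\{x:x_0=i\}$. The functions $\alpha^m(p_i)$, $m\ge0$, separate points, so they generate $D$ by Stone–Weierstrass.

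For a strictly positive $w\in D$, define the transfer operator
$$L_w(f)(x)=\sum_{i:\,A(i,x_0)=1}w(ix)f(ix),\qquad ix=(i,x_0,x_1,\dots).$$
Exel's operator averages $f$ over $\sigma^{-1}(x)$, and gives $0$ when that set is empty. It is the case $w(y)=1/\sum_iA(i,y_1)$. This denominator is at least $A(y_0,y_1)=1$, even if $A$ has zero columns.

**The crossed product** [E, §3]. Let $\mathcal T$ be the universal unital C\*-algebra generated by a unital \*-homomorphic image of $D$ and an element $S$, subject to
$$Sf=\alpha(f)S,\qquad S^*fS=L_w(f)\qquad(f\in D).\tag{T}$$
A *redundancy* is a pair $(a,k)$ with $a\in D$ and $k\in\overline{\operatorname{span}}\,DSS^*D$ such that
$$(a-k)fS=0\quad\text{for all }f\in D.$$
The crossed product $B=D\rtimes_{\alpha,L_w}\mathbb N$ is the quotient of $\mathcal T$ by the closed ideal generated by these differences $a-k$. (Exel also requires $a$ to lie in the ideal generated by $\alpha(D)$. That is automatic here, since $\alpha(1)=1$.) We use the same letters for elements and their images in $\mathcal T$ and $B$. We do not assume that $D$ embeds in either algebra.

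**The Cuntz–Krieger algebra** [CK, aHR]. The algebra $\mathcal O_A$ is the universal unital C\*-algebra generated by partial isometries $s_1,\dots,s_n$ whose range projections $e_i=s_is_i^*$ satisfy
$$\sum_ie_i=1,\qquad s_i^*s_i=\sum_jA(i,j)e_j.\tag{CK}$$
The $e_i$ are then mutually orthogonal, so $s_i^*s_j=0$ for $i\ne j$.

**Theorem.** *For every strictly positive $w\in D$ there is an isomorphism*
$$\varphi:\mathcal O_A\longrightarrow D\rtimes_{\alpha,L_w}\mathbb N,\qquad \varphi(s_i)=p_iw^{-1/2}S.$$

For the averaging weight this is Exel's theorem [E, Theorem 6.2], with the same isomorphism.

## 2. Previous proofs and what is new

Constructing $\varphi$ is easy. The difficulty is to prove that it is injective. The proofs I know proceed as follows.

- **Exel** [E, §6] constructs an inverse. He uses the grading of $\mathcal O_A$ by a free group and its description as a partial crossed product of $C(X)$ [QR]. He treats redundancies by comparing homogeneous components.
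- **Exel and Vershik** [EV] identify the crossed product of a covering map with a groupoid C\*-algebra, using a gauge-invariant uniqueness theorem. Together with the groupoid model of $\mathcal O_A$, this gives the theorem when $A$ has no zero column.
- **Carlsen and Silvestrov** [CS] present the crossed product of any shift space by partial isometries indexed by words. One of their relations demands a representation of the coefficient algebra, and this must then be derived from (CK).
- **Brownlowe, Raeburn and Vittadello** [BRV, Theorem 5.1] give the shortest published argument I know, in the setting of graphs. It rests on three results: the realisation of the crossed product as a Cuntz–Pimsner algebra, the injectivity of the map from the coefficient algebra into it (both following [BR]), and the gauge-invariant uniqueness theorem. Surjectivity is proved by induction on paths.

For extensions to infinite matrices, general graphs and other weights, see [ER, K, BKL].

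**What is new is the proof**, which needs none of those structure theorems. The observation behind it is that $C(X)$ never has to be *identified* with a subalgebra of $\mathcal O_A$ or of $B$. Any shift-equivariant homomorphism $C(X)\to\mathcal O_A$ with $p_i\mapsto e_i$ yields a left inverse of $\varphi$, and an itinerary map supplies such a homomorphism. So there is no need to show that any element is nonzero, or to compute with words $s_\mu s_\nu^*$. No grading, gauge action, groupoid or Hilbert module appears.

The elementary ingredients have precedents, and each is proved below.

- The definition of $\varphi$ is Exel's.
- The map $\Phi(c)=\sum_i s_ics_i^*$ and the commutative algebra generated by the $\Phi^m(e_i)$ go back to [CK]. That $\Phi$ is multiplicative on the commutant of the $e_i$ is familiar from work on endomorphisms of graph algebras, for example [CHS].
- The treatment of redundancies is an instance of the observation in [EV, §7] that, in finite index, a single relation accounts for all of them.

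## 3. The proof

**Lemma.** *There is a unital \*-homomorphism $\pi:D\to\mathcal O_A$ such that, for all $i$ and all $f\in D$,*
$$\pi(p_i)=e_i,\qquad s_i\pi(f)=\pi(\alpha(f))s_i.$$

*Proof.* Let $C$ be the commutant of $\{e_1,\dots,e_n\}$ in $\mathcal O_A$. For $c\in C$ put $\Phi(c)=\sum_is_ics_i^*$. The $i$-th term lies in $e_i\mathcal O_Ae_i$, so $\Phi(c)\in C$. By (CK), $c$ commutes with $s_i^*s_i$, and hence
$$\Phi(c)s_i=s_ic\,s_i^*s_i=s_ic.\tag{1}$$
Therefore $\Phi(c)\Phi(c')=\sum_is_icc's_i^*=\Phi(cc')$, and $\Phi$ is a unital \*-endomorphism of $C$. Since $e_i$ is central in $C$,
$$[\Phi^m(e_i),\Phi^{m+r}(e_j)]=\Phi^m\big([e_i,\Phi^r(e_j)]\big)=0\qquad(m,r\ge0).$$
So the projections $\Phi^m(e_i)$ generate a commutative unital C\*-algebra, which we write as $C(Y)$.

For each $m$, the projections $\Phi^m(e_1),\dots,\Phi^m(e_n)$ partition $Y$ into clopen sets. Define the *itinerary* $h(y)$ of $y\in Y$ by
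$$h(y)_m=i\iff\Phi^m(e_i)(y)=1.$$
If $A(i,j)=0$, then $s_ie_j=s_i(s_i^*s_i)e_j=0$, so (1) gives $\Phi(e_j)e_i=s_ie_js_i^*=0$. Applying $\Phi^m$ shows that $j$ never immediately follows $i$ in an itinerary. Thus $h$ is a continuous map from $Y$ to $X$.

Put $\pi(f)=f\circ h$. Then $\pi(\alpha^m(p_i))=\Phi^m(e_i)$. In particular $\pi(p_i)=e_i$. The homomorphisms $\pi\alpha$ and $\Phi\pi$ agree on the generators $\alpha^m(p_i)$, so they are equal. Now apply (1) with $c=\pi(f)$. ∎

*Proof of the Theorem.* The invertible substitution $S\mapsto w^{-1/2}S$ turns the relations (T) for $L_w$ into those for $L_1$. It leaves the set $DS$ unchanged, and hence also the redundancies. So we may assume $w=1$, and we write $L=L_1$.

Put $q_i=L(p_i)$, and for $f\in D$ put $f_i=L(p_if)$. Thus $q_i(x)=A(i,x_0)$, while $f_i(x)$ equals $f(ix)$ if $A(i,x_0)=1$ and is $0$ otherwise. Evaluating at a point gives
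$$q_i=\sum_jA(i,j)p_j,\qquad \alpha(f_i)p_i=fp_i,\qquad L(f)=\sum_iq_if_i.\tag{2}$$

**Existence of $\varphi$.** Let $t_i=p_iS\in\mathcal T$. By (T) and (2),
$$t_i^*t_i=q_i,\qquad t_it_i^*fS=p_iSf_i=p_i\alpha(f_i)S=p_ifS.$$
So $(p_i,t_it_i^*)$ is a redundancy, and $t_it_i^*=p_i$ in $B$. The $t_i$ therefore satisfy (CK) in $B$, and $\varphi(s_i)=t_i$ defines a unital \*-homomorphism.

**Surjectivity.** The range of $\varphi$ contains $S=\sum_it_i$ and each $p_i=t_it_i^*$. If it contains $f\in D$, then it contains
$$\sum_it_ift_i^*=\alpha(f)\sum_it_it_i^*=\alpha(f).$$
So it contains every $\alpha^m(p_i)$, and hence all of $B$.

**Injectivity.** Let $v=\sum_is_i$. The Lemma gives $v\pi(f)=\pi(\alpha(f))v$. Since $s_i=\pi(p_i)s_i$, the Lemma and (2) also give
$$\pi(f)s_i=\pi(\alpha(f_i))s_i=s_i\pi(f_i).$$
Consequently
$$v^*\pi(f)v=\sum_is_i^*s_i\,\pi(f_i)=\sum_i\pi(q_if_i)=\pi(L(f)).$$
Thus $(\pi,v)$ satisfies (T), and there is a \*-homomorphism $\psi:\mathcal T\to\mathcal O_A$ with $\psi(f)=\pi(f)$ and $\psi(S)=v$. It satisfies $\psi(t_i)=e_iv=s_i$.

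If $(a,k)$ is a redundancy, then $(a-k)t_i=(a-k)p_iS=0$ for every $i$. Since $\sum_is_is_i^*=1$,
$$\psi(a-k)=\sum_i\psi\big((a-k)t_i\big)s_i^*=0.$$
So $\psi$ descends to $B$. There $\psi\varphi(s_i)=s_i$ for all $i$, so $\psi\varphi=\mathrm{id}$ and $\varphi$ is injective. ∎

## 4. The embeddings of $C(X)$

The proofs in [E] and [BRV] take an embedding of $C(X)$ as an input. Here the embeddings follow afterwards.

**Corollary.** *The map $\pi:D\to\mathcal O_A$ and the canonical maps $D\to\mathcal T$ and $D\to B$ are injective.*

*Proof.* On $\ell^2(X)$, let $M_f$ be multiplication by $f$. Let $R_i\delta_x=\delta_{ix}$ if $A(i,x_0)=1$, and $R_i\delta_x=0$ otherwise. Then
$$R_iR_i^*=M_{p_i},\qquad R_i^*R_i=M_{q_i},\qquad\sum_iR_iM_fR_i^*=M_{\alpha(f)}.$$
The first two identities give a representation $\rho$ of $\mathcal O_A$ with $\rho(s_i)=R_i$. The third gives $\rho(\Phi^m(e_i))=M_{\alpha^m(p_i)}$ for all $m$ and $i$. Hence $\rho\pi(f)=M_f$ for all $f\in D$, and $\pi$ is injective. Finally, $\pi$ factors through $D\to\mathcal T\to B$ by means of $\psi$. ∎
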